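\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defe}{Definition}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\E{\mathbf E}
\DeclareMathOperator{\capa}{cap}

\title{VIRTUAL CONTINUITY OF SOBOLEV FUNCTIONS OF SEVERAL VARIABLES AND OPTIMAL EMBEDDING THEOREMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Sobolev's theorem, a function with enough summable derivatives is continuous. Vershik, Zatitskiy and Petrov observed that on a product of two domains fewer derivatives suffice for virtual continuity. We find the necessary and sufficient condition for this property, together with the smallest target space of the embedding. This is done for any number of variables, for Sobolev spaces over any rearrangement-invariant space, and for a wide class of measures, including singular ones. As a special case we obtain the optimal trace theorem for subspaces whose codimension exceeds the order of smoothness. For arbitrary measures we prove criteria in terms of multistochastic measures, and we show that the masses of balls no longer determine the answer.
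\end{abstract}

\section{Introduction. Virtual continuity, embedding theorems.}

\subsection{Virtually continuous functions}

Let $\mu_1,\dots,\mu_k$ be Borel probability measures with compact supports $X_i\subset[0,1)^{d_i}$. Put $X=\prod X_i$, $\mu=\prod\mu_i$ and $n=\sum d_i$. An \emph{$\eps$-box} is a product of compact sets $X_i'\subset X_i$ such that $\mu_i(X_i')>1-\eps$ and $X'_i$ is the support of $\mu_i|_{X_i'}$. Every product of sets of measure greater than $1-\eps$ contains an $\eps$-box. An inequality between continuous functions which holds almost everywhere on a box holds at all its points.

Virtual continuity was introduced in \cite{VZP1,VZP2}. It is shown there that the metrics in its definition may be prescribed in advance, so we take the Euclidean ones.

\begin{defe}
A measurable function on $(X,\mu)$ is \emph{virtually continuous} if for every $\eps>0$ it agrees almost everywhere on some $\eps$-box with a continuous function.
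\end{defe}

A \emph{symmetric space} $E$ is a rearrangement-invariant Banach function space on $(0,1)$ with the Fatou property, and $E'$ is its associate space \cite{BS}. For a function $g$ on any measure space, $g^*$ is the decreasing rearrangement of $|g|$, and $\|g\|_E$ is the norm of the restriction of $g^*$ to $(0,1)$. For a symmetric space $F$, let $VC^F$ consist of the virtually continuous functions with finite norm
$$
\|f\|_{VC^F}=\inf\Big\{\sum_i\|a_i\|_F:\ a_i\ge0,\ \ |f(x_1,\dots,x_k)|\le\sum_i a_i(x_i)\ \ \mu\text{-a.e.}\Big\}.
$$
For $F=L^1$ this is the space $VC^1$ of \cite{VZP1}.

Fix an integer $l$ with $1\le l<n$. (For $l\ge n$ all Sobolev functions are continuous.) Put $Df=\sum_{|\alpha|\le l}|\partial^\alpha f|$. The spaces $W^lE$ on $\R^n$ and $W^lE(\Omega)$ on a domain $\Omega$ are defined by the norm $\|Df\|_E$. Since we can always multiply by a cut-off function, $W^lL^p$ and $W^l_p(\R^n)$ are interchangeable below.

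Let $f_r$ be the mollification of $f$ at scale $r$ by a fixed smooth non-negative kernel with compact support. The \emph{restriction} of $f\in W^lE$ to $(X,\mu)$ is the limit of $f_r$ in measure $\mu$ as $r\to0$. We call $f$ virtually continuous if its restriction exists and is virtually continuous. For absolutely continuous measures the restriction is $f$ itself. All embeddings are understood to be continuous.

\subsection{Embedding theorems}

The embedding theorem of \cite{VZP1} concerns two domains $\Omega_i\subset\R^{d_i}$. If $pl>d_2$, or $p=1$ and $l=d_2$, it gives virtual continuity of the functions in $W_p^l(\Omega_1\times\Omega_2)$, and a bound for their $VC^1$-norm on $\Omega_1\times K$ for compact $K\subset\Omega_2$. We prove the following sharp form of it.

For $0<d<n$ put $\kappa=n-d$, and put $\theta=\kappa/(\kappa-l)$ if $l<\kappa$. For a function $\ph$ on $(0,1)$ let $T\ph=T_1\ph+T_2\ph$, where
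$$
T_1\ph(u)=u^{\frac ln-1}\int_0^{u^{d/n}}\!\ph^*,\qquad
T_2\ph(u)=\begin{cases}\Big(\dfrac1u\displaystyle\int_{u^{d/n}}^1(\ph^*)^\theta\Big)^{1/\theta},& l<\kappa,\\[2mm] 0,& l\ge\kappa.\end{cases}
$$

\begin{theorem}\label{domains}
Let $\Omega=\Omega_1\times\dots\times\Omega_k$, $k\ge2$, where $\Omega_i\subset\R^{d_i}$ are bounded domains with normalized Lebesgue measures. Put $d=\max d_i$.

\textup{(a)} All functions in $W^lE(\Omega)$ are virtually continuous if and only if
\begin{equation}\label{range}
l\ge\kappa,\qquad\text{or}\qquad l<\kappa\ \text{ and }\ E\subset L^{\kappa/l,1}.
\end{equation}

\textup{(b)} Suppose that \eqref{range} holds and that the domains are Lipschitz. Then there is a smallest symmetric space $F$ such that $W^lE(\Omega)$ embeds into $VC^F$, and it is given by
\begin{equation}\label{target}
\|\ph\|_{F'}\asymp\|T\ph\|_{E'}.
\end{equation}
\end{theorem}

For $W_p^l$, condition \eqref{range} means that $pl>\kappa$, or $p=1$ and $l=\kappa$. If moreover $pl<n$, then $F$ is the Lorentz space $L^{q,p}$ with $q=dp/(n-pl)$.

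Virtual continuity makes sense for any measures, so one would like a theorem that is not tied to the Lebesgue measure.

\begin{defe}
The measures $\mu_1,\dots,\mu_k$ are \emph{balanced} if there are positive integers $N_j$ and a constant $A\ge1$ such that for every $j\ge0$:
\begin{itemize}
\item[\textup{(B1)}] each $\mu_i$ charges at most $AN_j$ dyadic cubes of side $2^{-j}$;
\item[\textup{(B2)}] for some $i$, which may depend on $j$, every dyadic cube of side $2^{-j}$ has $\mu_i$-measure at most $A/N_j$.
\end{itemize}
\end{defe}

Dyadic cubes are half-open. The definition covers all homogeneous measures: if $\mu_i(B(x,r))\asymp h_i(r)$ for $x\in X_i$, with arbitrary functions $h_i$, take $N_j\asymp\max_i1/h_i(2^{-j})$.

Consider the pairs of integers $(j,m)$ with $j\ge0$ and $1\le m\le N_j$, and give the pair $(j,m)$ the mass $2^{-jn}$. On this measure space define
$$
S\ph(j,m)=2^{j(n-l)}\int_{I_{j,m}}\ph^*,\qquad I_{j,m}=\Big(\frac{m-1}{N_j},\frac m{N_j}\Big).
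$$
Here is the main result.

\begin{theorem}\label{main}
Let $k\ge1$ and let the measures be balanced. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] all functions in $W^lE$ are virtually continuous;
\item[\textup{(ii)}] $W^lE$ embeds into $VC^1$;
\item[\textup{(iii)}] $\|S1\|_{E'}<\infty$.
\end{itemize}
The space $W^lE$ embeds into $VC^F$ if and only if
\begin{equation}\label{reduction}
\|S\ph\|_{E'}\le C\|\ph\|_{F'}\quad\text{for all }\ph\in F'.
\end{equation}
Under \textup{(iii)} there is a smallest such $F$, and its associate norm is $\|S\ph\|_{E'}$.
\end{theorem}

Theorem \ref{general} gives criteria with no assumption on the measures. They are less explicit, since they involve a supremum over multistochastic measures. Theorem \ref{example} shows that a general criterion in terms of the masses of balls cannot exist, even for $W_2^1(\R^2)$.

The closest earlier results concern traces on a subspace of dimension $d$, or on a single measure with $\mu(B(x,r))\le Cr^d$. For Lebesgue norms they go back to Adams and Maz'ya \cite{AH,Ma}. For $l\ge\kappa$ the optimal symmetric target was found by Cianchi and Pick \cite{CP2} and by Cianchi, Pick and Slav\'ikov\'a \cite{CPS}. The latter paper also settles the case $E=L^p$. These cases of Theorem \ref{domains}(b) could be deduced from \cite{CPS} by duality. Related embeddings into spaces with mixed norms are in \cite{BIN,CS}.

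For $l<\kappa$, the endpoint space $L^{\kappa/l,1}$ is due to Cianchi and Pick \cite{CP1} and to Korobkov and Kristensen \cite{KK}. Sufficient conditions for trace embeddings in this range were obtained by interpolation in \cite{CPS}; see also \cite{MPS,Ku}. As far as we know, the optimal target for a general $E$ was unknown here even for a subspace. It is given by Corollary \ref{trace}. These trace theorems assume a power bound on the measure, which Theorem \ref{main} does not need.

\section{Sobolev spaces and multistochastic measures}

We use standard facts from \cite{BS}: dilations are bounded in symmetric spaces, and $E''=E$. We write $g\prec h$ if $\int_0^ug^*\le\int_0^uh^*$ for all $u>0$. This implies $\|g\|_E\le\|h\|_E$, and it holds when $g$ is a conditional expectation or a mollification of $h$. It is equivalent to
$$
\int(|g|-\tau)_+\le\int(|h|-\tau)_+\quad\text{for all }\tau\ge0,
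$$
so it suffices to verify it on each piece of a disjoint union.

\subsection{Norm in the space $VC^F$}

Let $\Sigma_F$ be the set of positive measures on $X$ whose projections have the form $\ph_i\mu_i$ with $\|\ph_i\|_{F'}\le1$. As in \cite{VZP1}, a measure is \emph{submultistochastic} if $\ph_i\le1$ for all $i$, and \emph{multistochastic} if $\ph_i=1$ for all $i$. Let $\D_j$ be the set of dyadic cubes $Q\subset[0,1)^n$ of side $\ell(Q)=2^{-j}$, and let $\D=\bigcup_{j\ge0}\D_j$.

The first lemma is a form of Kantorovich duality. For $F=L^1$ compare \cite{Ke,VZP1}.

\begin{lemma}\label{dual}
If $f$ is continuous on $X$, then $\|f\|_{VC^F}=\sup_{\sigma\in\Sigma_F}\int|f|\,d\sigma$.
\end{lemma}

\begin{proof}
The cubes $Q\in\D_j$ with $\mu(Q)>0$ carry $\mu$ and every $\sigma\in\Sigma_F$. Both sides are continuous in the uniform norm. Hence we may replace $|f|$ by a step function $G\ge0$ which is constant on these cubes. Averaging over the cubes turns the majorants $a_i$ into step functions without increasing their norms. Then $G\le\sum a_i$ on each cube, so $\int G\,d\sigma\le\sum\|a_i\|_F$.

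Conversely, $\mathcal N(H)=\inf\{\sum\|a_i\|_F:H\le\sum a_i\}$ is a sublinear functional on the finite-dimensional space of step functions. Take a linear functional $\mathcal L\le\mathcal N$ with $\mathcal L(G)=\mathcal N(G)$. It is positive, because $\mathcal N(H)=0$ for $H\le0$. So it is the integral over a measure $\sigma$ whose $\mu$-density is a step function. The densities $\ph_i$ of its projections are step functions too. If $\bar a$ is the average of $a=a(x_i)$ over the cubes, then $\int a\ph_i\,d\mu_i=\mathcal L(\bar a)\le\|a\|_F$. Thus $\sigma\in\Sigma_F$.
\end{proof}

\begin{lemma}\label{limit}
Let continuous functions $f_r$ be Cauchy in $VC^1$ as $r\to0$. Then they converge in $L^1(\mu)$ to a virtually continuous function $f$, and $\|f\|_{VC^F}\le\sup_r\|f_r\|_{VC^F}$ for every $F$.
\end{lemma}

\begin{proof}
The limit exists because the $VC^1$-norm dominates the $L^1(\mu)$-norm. Choose $r_m\to0$ so that $g_m=f_{r_m}$ satisfy $|g_{m+1}-g_m|\le4^{-m}\sum_ia_{i,m}(x_i)$ a.e., with $\|a_{i,m}\|_{L^1}\le1$. The functions $\sum_m2^{-m}a_{i,m}$ are finite a.e., hence bounded on the sides of a suitable $\eps$-box. On this box $g_m$ converges uniformly. So $f$ is virtually continuous and $g_m\to f$ a.e.

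Now let $B>\sup_r\|f_r\|_{VC^F}$, and choose majorants $|g_m|\le\sum_ia'_{i,m}$ with $\sum_i\|a'_{i,m}\|_F\le B$. They are bounded in $L^1$. By Koml\'os' theorem \cite{Ko}, along some subsequence the arithmetic means of $a'_{i,m}$ converge a.e. for every $i$. Their limits $a_i$ satisfy $|f|\le\sum a_i$ a.e., and $\sum\|a_i\|_F\le B$ by the Fatou property.
\end{proof}

\subsection{Measures as functionals on a Sobolev space}

Regard $\D$ as a measure space in which the point $Q$ has mass $|Q|$, the volume of $Q$. For a finite positive measure $\sigma$ on $[0,1)^n$ and a function $c\ge0$ on $\D$, put
$$
b_\sigma(Q)=\ell(Q)^{l-n}\sigma(Q),\qquad Pc=\sum_{Q\in\D}c(Q)\ell(Q)^l\chi_Q .
$$
Then
\begin{equation}\label{pair}
\int Pc\,d\sigma=\sum_{Q\in\D}c(Q)b_\sigma(Q)|Q|.
\end{equation}
The next three lemmas show that the norm of $\sigma$, as a functional on the smooth functions in $W^lE$, is comparable to $\|b_\sigma\|_{E'}$. For $E=L^p$, $1<p<\infty$, this is Wolff's inequality \cite{AH}. For $E=L^1$ it is a theorem of Maz'ya \cite{Ma} and of Meyers and Ziemer \cite{MZ}. We need it for every $E$.

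\begin{lemma}\label{upper}
For smooth $f$ we have $\int|f|\,d\sigma\le C\int_0^1(Df)^*\,b_\sigma^*$, where $C=C(n,l)$.
\end{lemma}

\begin{proof}
After multiplying by a cut-off function we may assume that $f$ is supported in $[-1,2]^n$. Let $\M_m\sigma(z)=\sup r^{m-n}\sigma(B)$, the supremum being over all open balls $B\ni z$, with $r$ the radius of $B$. We first show that
\begin{equation}\label{mz}
\int|f|\,d\sigma\le C\int|\nabla^lf|\,\M_l\sigma\,dz .
\end{equation}

For $l=1$ this holds for any locally finite measure \cite[Theorem 2.1]{BMOPR}. We recall the argument, which comes from \cite{MZ}. For almost every $t>0$ the bounded set $U=\{|f|>t\}$ has smooth boundary. Each of its points is the centre of a ball $B$ with $|B\cap U|=|B|/2$. The relative isoperimetric inequality gives $r^{n-1}\le C\mathcal H^{n-1}(B\cap\partial U)$ for such a ball. Choose disjoint balls $B_s$ of this kind so that the balls $5B_s$ cover $U$. Then
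$$
\sigma(U)\le\sum_s(5r_s)^{n-1}\inf_{B_s}\M_1\sigma\le C\int_{\partial U}\M_1\sigma\,d\mathcal H^{n-1}.
$$
Now integrate in $t$ and use the coarea formula.

For larger $l$, \eqref{mz} follows by iteration from
\begin{equation}\label{iterate}
\M_1(\M_{m-1}\sigma\,dz)\le C\M_m\sigma,\qquad 2\le m\le l.
\end{equation}
To prove this, let $z$ and $w$ lie in a ball $B$ of radius $r$. If a ball $B'\ni w$ has radius at least $r$, then $z\in3B'$. Otherwise $B'\subset3B$. Hence
$$
\M_{m-1}\sigma(w)\le \frac Cr\,\M_m\sigma(z)+C\int_{3B}|w-v|^{m-1-n}\,d\sigma(v).
$$
The last term has integral over $w\in B$ at most $Cr^{m-1}\sigma(3B)$. So $\int_B\M_{m-1}\sigma\le Cr^{n-1}\M_m\sigma(z)$, which is \eqref{iterate}.

Next let $0<u<1$ and $\tau=b_\sigma^*(u)$. The cubes with $b_\sigma(Q)>\tau$ have total volume at most $u$. In particular, the total mass of $\sigma$ is at most $\tau$. Suppose that $z$ lies in $3Q$ for none of these cubes. A ball $B\ni z$ with $2^{-j-1}<2r\le2^{-j}$, $j\ge0$, meets at most $2^n$ cubes of $\D_j$, and $b_\sigma\le\tau$ on each of them. Larger balls are controlled by the total mass. Hence $\M_l\sigma(z)\le C\tau$, and therefore $(\M_l\sigma)^*(3^nu)\le Cb_\sigma^*(u)$. It remains to apply the Hardy--Littlewood inequality to \eqref{mz}.
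\end{proof}

\begin{lemma}\label{majorant}
For every finitely supported $c\ge0$ on $\D$ there is $f\in C_c^\infty(\R^n)$ such that $f\ge Pc$ everywhere and $\|f\|_{W^lE}\le C(n,l)\|c\|_E$.
\end{lemma}

\begin{proof}
First let $c$ be the indicator of a finite family $\mathcal A$. Let $U$ be the union of the interiors of the cubes $3Q$, $Q\in\mathcal A$. Take the Whitney decomposition of $U$ into cubes $R$ \cite[Chapter VI]{St}. Choose smooth $\eta_R\ge0$, equal to $1$ on $R$ and supported in $\frac98R$, with $|\partial^\alpha\eta_R|\le C\ell(R)^{-|\alpha|}$. These supports lie in $U$ and have bounded overlap.

If $R$ meets $Q\in\mathcal A$ at a point $z$, then $\ell(Q)\le\operatorname{dist}(z,\partial U)\le C\ell(R)$. There are finitely many such $R$, and we put $f=C\sum\ell(R)^l\eta_R$, summing over them. For a suitable $C$,
$$
f\ge2\max_{Q\in\mathcal A}\ell(Q)^l\chi_Q\ge Pc .
$$
Moreover $Df\le C\chi_U$ and $|U|\le3^n\sum_{Q\in\mathcal A}|Q|$.

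A general $c$ is a finite positive combination of the indicators of its level sets. Take the same combination of the functions just constructed. The corresponding sets $U$ are nested, so $(Df)^*(3^nu)\le Cc^*(u)$.
\end{proof}

\begin{lemma}\label{pairing}
Let $b\ge0$ be a function on a countable measure space whose points have finite mass. Then $\|b\|_{E'}\le\sup\int cb$, where the supremum is over finitely supported $c\ge0$ with $\|c\|_E\le1$.
\end{lemma}

\begin{proof}
By the Fatou property we may assume that $b$ has finite support. Represent its points, in decreasing order of $b$, by consecutive intervals of $(0,\infty)$ with lengths equal to their masses. Given $g\ge0$ on $(0,1)$, extend it by zero and let $c$ consist of its averages over these intervals. Then $c\prec g$ and $\int cb=\int_0^1gb^*$.
\end{proof}

Lemma \ref{majorant} also produces functions which are not virtually continuous.

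\begin{lemma}\label{obstruction}
Let $\eps>0$. Suppose that finitely supported functions $c_m\ge0$ on $\D$ and submultistochastic measures $\lambda_m$ satisfy $\|c_m\|_E\to0$ and $\lambda_m\{Pc_m\ge1\}\ge\eps$. Then some function in $W^lE$ is not virtually continuous.
\end{lemma}

\begin{proof}
We may assume that $\|c_m\|_E\le4^{-m}$. Take $g_m\ge Pc_m$ from Lemma \ref{majorant} and put $f=\sum2^mg_m\in W^lE$. Suppose that $f$ has a virtually continuous restriction. This restriction is at least $2^mg_m$ a.e., and it is bounded a.e. by some constant $B$ on some $(\eps/k)$-box. Hence $2^mg_m\le B$ everywhere on the box. The complement of the box has $\lambda_m$-measure less than $\eps$, so the box contains a point where $g_m\ge1$. This is impossible for large $m$.
\end{proof}

\subsection{Balanced measures}

We need a multistochastic measure which is concentrated on few cubes at all scales at once. The quantile coupling for the lexicographic order has this property.

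\begin{lemma}\label{curve}
Assume \textup{(B1)}. There is a measurable map $\xi\colon\R/\mathbb Z\to X$ which takes the Lebesgue measure to a multistochastic measure and has the following property. For every $j$, the circle is cut by at most $kAN_j$ points into arcs, each of which is mapped \textup{mod 0} into one cube of $\D_j$.
\end{lemma}

\begin{proof}
Fix $i$. Assign the interval $[0,1)$ to the unit cube of $\R^{d_i}$. Then divide the interval of each dyadic cube among its children, giving a child $Q$ a half-open interval of length $\mu_i(Q)$. A point $t\in[0,1)$ determines a nested sequence of cubes. This sequence has the same distribution as the sequence of cubes containing a $\mu_i$-random point. So for almost every $t$ the cubes have a common point $\xi_i(t)$, whose distribution is $\mu_i$. Put $\xi=(\xi_1,\dots,\xi_k)$, and cut the circle at the left endpoints of all non-empty intervals of generation $j$.
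\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the upper bound.} Let $\sigma\in\Sigma_F$ have projections $\ph_i\mu_i$. Put $\ph=\sum\ph_i^*$, so that $\|\ph\|_{F'}\le k$. Fix $j$ and take $i$ from (B2). Any $m$ cubes of $\D_j$ project onto a set of $\mu_i$-measure at most $Am/N_j$. Hence their total $\sigma$-measure is at most
$$
\int_0^{\min(1,Am/N_j)}\ph_i^*\le A\int_0^{\min(1,m/N_j)}\ph .
$$
This says that $b_\sigma|_{\D_j}\prec A\,S\ph(j,\cdot)$. Since $j$ is arbitrary, $b_\sigma\prec A\,S\ph$. By Lemmas \ref{dual} and \ref{upper}, inequality \eqref{reduction} implies
\begin{equation}\label{smooth}
\|f\|_{VC^F}\le C\|f\|_{W^lE}\quad\text{for all smooth }f .
\end{equation}
For $F=L^1$ we have $\ph\le k$, and the same argument gives
\begin{equation}\label{lorentz}
\|f\|_{VC^1}\le C\int_0^1(Df)^*(S1)^*\quad\text{for all smooth }f.
\end{equation}

\emph{Step 2: non-smooth functions.} Assume (iii), and let $f\in W^lE$. We may suppose that $f$ has compact support. The derivatives of $f$ have finite Lorentz norm $\int_0^1g^*(S1)^*$. By dominated convergence, truncations converge in this norm, and so do mollifications of bounded functions with compact support. Mollification is a contraction, so $D(f_r-f)\to0$ in this norm, even when $E$ is not separable.

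By \eqref{lorentz}, the functions $f_r$ are Cauchy in $VC^1$. Since $\|f_r\|_{W^lE}\le\|f\|_{W^lE}$, Lemma \ref{limit} gives (ii), which contains (i). If \eqref{reduction} holds, then (iii) holds, and the same lemma extends \eqref{smooth} to all of $W^lE$.

\emph{Step 3: \textup{(i)} implies \textup{(iii)}.} The function $S1$ depends only on $j$. It takes the value $2^{j(n-l)}/N_j$ on a set of mass $N_j2^{-jn}$. Suppose that $\|S1\|_{E'}=\infty$, and apply Lemma \ref{pairing} to the set of indices $j$ with these masses. We get finitely supported sequences $c_j\ge0$ of arbitrarily small $E$-norm with $\sum c_j2^{-jl}=1$.

Let $\lambda$ be the multistochastic measure of Lemma \ref{curve}. Put $c(Q)=c_j$ if $Q\in\D_j$ and $\lambda(Q)>0$, and $c(Q)=0$ otherwise. At most $kAN_j$ cubes of $\D_j$ are charged, so $\|c\|_E\le kA\|(c_j)\|_E$. On the other hand, $Pc=1$ $\lambda$-almost everywhere. By Lemma \ref{obstruction}, (i) fails.

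\emph{Step 4: \eqref{smooth} implies \eqref{reduction}.} Let $\ph=\ph^*$ and $\|\ph\|_{F'}\le1$. For $s\in\R/\mathbb Z$ let $\sigma_s$ be the image of the measure $\ph(t)\,dt$ under the map $t\mapsto\xi(t+s)$. The densities of its projections are conditional expectations of a shift of $\ph$. Hence $\sigma_s\in\Sigma_F$.

Put $\delta=1/(2kA)$, and let $I'_{j,m}$ be the initial part of $I_{j,m}$ of length $\delta/N_j$. Call the pair $(j,m)$ \emph{good} for $s$ if $I'_{j,m}+s$ contains no cut point of generation $j$. Each pair is good for a set of $s$ of measure at least $1/2$. The arc of a good pair is mapped by $\xi$ into one cube of $\D_j$.

Let $c\ge0$ be a finitely supported function of the pairs with $\|c\|_E\le1$. For $Q\in\D_j$, let $c_s(Q)$ be the largest value of $c$ on the good pairs $(j,m)$ mapped into $Q$, or $0$ if there are none. Then $c_s^*\le c^*$. Since $\ph$ decreases,
$$
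\int Pc_s\,d\sigma_s\ge\sum_{\text{good}}c(j,m)\,2^{-jl}\int_{I'_{j,m}}\ph\ \ge\ \delta\sum_{\text{good}}c(j,m)\,S\ph(j,m)\,2^{-jn}.
$$
For some $s$ the right side is at least $\frac\delta2\int c\,S\ph$. Take $f\ge Pc_s$ from Lemma \ref{majorant}. By Lemma \ref{dual} and \eqref{smooth}, the left side is at most $\|f\|_{VC^F}\le C$. Lemma \ref{pairing} now gives \eqref{reduction}.

\emph{Step 5: the smallest space.} Assume (iii). Comparing partial sums in $m$ for each $j$, we see that $S(\ph+\psi)\prec S\ph+S\psi$. So $\|S\ph\|_{E'}$ satisfies the triangle inequality. It is monotone, rearrangement-invariant, has the Fatou property, and is finite for $\ph=1$. The pair $(0,1)$ shows that it dominates a multiple of $\|\ph\|_{L^1}$. Hence it is the associate norm of a symmetric space $F_0$, and \eqref{reduction} says precisely that $F_0\subset F$.
\end{proof}

For the usual Sobolev spaces we obtain a test of Wiener type.

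\begin{corollary}\label{wiener}
For balanced measures, all functions in $W_p^l(\R^n)$ are virtually continuous if and only if
$$
\sum_{j}\Big(\frac{2^{j(n-pl)}}{N_j}\Big)^{\frac1{p-1}}<\infty\quad(1<p<\infty),\qquad\quad
\sup_j\frac{2^{j(n-l)}}{N_j}<\infty\quad(p=1).
$$
\end{corollary}

\begin{proof}
These conditions say that $S1\in L^{p'}$. Since $\int S1=\sum2^{-jl}<\infty$, this is equivalent to $(S1)^*\in L^{p'}(0,1)$.
\end{proof}

\subsection{Arbitrary measures}

\begin{theorem}\label{general}
Let the measures $\mu_1,\dots,\mu_k$ be arbitrary.

\textup{(a)} For all $E$ and $F$, the best constant in \eqref{smooth} is comparable to $\sup_{\sigma\in\Sigma_F}\|b_\sigma\|_{E'}$, up to factors depending only on $n$ and $l$.

\textup{(b)} Let $1\le p<\infty$. All functions in $W_p^l(\R^n)$ are virtually continuous if and only if for every $\eps>0$ there is an $\eps$-box such that the norms $\|b_\nu\|_{L^{p'}(\D)}$ are uniformly bounded over the submultistochastic measures $\nu$ carried by this box.
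\end{theorem}

\begin{proof}
Part (a) follows from \eqref{pair} and Lemmas \ref{dual}, \ref{upper}, \ref{majorant} and \ref{pairing}. For sufficiency in (b), apply (a) with $F=L^1$ and Lemma \ref{limit} to the normalized restrictions of the $\mu_i$ to the sides of the box. Then let $\eps\to0$.

For necessity we use exhaustion, in the manner of Nikishin \cite{N}. Put
$$
\capa K=\inf\Big\{\sum_Qc(Q)^p|Q|:\ c\ge0,\ \ Pc\ge1\text{ on }K\Big\}.
$$
Taking suprema of the functions $c$ shows that this capacity is countably subadditive. Fix $\eps>0$. There is $\delta>0$ such that $\lambda(K)\le\eps$ whenever $\lambda$ is submultistochastic and $K$ is a Borel set with $\capa K\le\delta$. Otherwise Lemma \ref{obstruction} would apply to finite truncations of the functions $2c$.

Call a measure $\lambda$ \emph{bad} if it is carried by a Borel set of capacity at most $\delta\lambda(X)$. The zero measure is bad. Choose bad measures $\lambda_1,\lambda_2,\dots$ successively, keeping their sum submultistochastic, so that each has at least half the supremum of the masses available at its step. The measure $\lambda=\sum\lambda_m$ is bad, so $\lambda(X)\le\eps$. Since $\lambda_m(X)\to0$, the sum of $\lambda$ and a non-zero bad measure is never submultistochastic.

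The densities of the projections of $\lambda$ are at most $1/2$ on the sides of some $3\eps$-box. Let $\nu$ be a submultistochastic measure on this box. For every Borel set $K$, the measure $\lambda+\frac12\nu|_K$ is submultistochastic. Therefore
$$
\nu(K)\le 2\delta^{-1}\capa K .
$$
If $p=1$, then $\capa Q\le\ell(Q)^{n-l}$, and so $b_\nu\le2/\delta$. If $p>1$ and $\|c\|_{L^p(\D)}\le1$, then $\nu\{Pc\ge t\}\le\min(1,2\delta^{-1}t^{-p})$. Hence $\int Pc\,d\nu\le C(\delta,p)$, and \eqref{pair} bounds $\|b_\nu\|_{L^{p'}(\D)}$.
\end{proof}

\section{Applications: products of domains, trace theorems and singular measures}

\subsection{Products of domains and trace theorems}

\begin{lemma}\label{explicit}
If $0<d<n$ and $N_j=\lceil2^{jd}\rceil$, then $\|S\ph\|_{E'}\asymp\|T\ph\|_{E'}$.
\end{lemma}

\begin{proof}
Let $\ph=\ph^*$ be summable and non-zero, and put $\Phi(t)=\int_0^t\ph$. By concavity of $\Phi$ we have $S\ph(j,1)\asymp T_1\ph(u)$ for $2^{-(j+1)n}<u\le2^{-jn}$. So the restriction of $S\ph$ to the pairs with $m=1$ has norm comparable to $\|T_1\ph\|_{E'}$.

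Let $l\ge\kappa$. For a pair $(j,m)$ take the least $s\ge0$ with $m\le2^{sd+1}$. Then $s\le j$, $m\asymp2^{sd}$, and
$$
S\ph(j,m)\le2^{j(n-l)}\frac{\Phi(m/N_j)}m\le C2^{s(\kappa-l)}S\ph(j-s,1)\le C\,S\ph(j-s,1).
$$
The pairs with a given $j'=j-s$ have total mass at most $\sum_s2^{sd+1-(j'+s)n}\le C2^{-j'n}$. This proves the lemma in this case.

Let $l<\kappa$. Fix $u\in(0,1)$ and put $t=u^{d/n}$, so that $T_1\ph(u)=u^{(l-\kappa)/n}\Phi(t)/t$. Divide the pairs into three groups.
\begin{itemize}
\item If $2^{-jd}\ge t$, then $S\ph(j,m)\le2^{j(\kappa-l)}\Phi(t)/t\le T_1\ph(u)$.
\item The pairs with $2^{-jd}<t$ and $m<tN_j+2$ have total mass at most $6t\sum_{2^{-jd}<t}2^{-j\kappa}\le Cu$.
\item For the other pairs, $I_{j,m-1}\subset(t,1)$ and $S\ph(j,m)\le2^{j(\kappa-l)}\ph(v)$ for all $v\in I_{j,m-1}$.
\end{itemize}
Hence the pairs of the third group with $S\ph>\tau$ have total mass at most
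$$
2\int_t^1\ \sum_{j:\ 2^{j(\kappa-l)}\ph(v)>\tau}2^{-j\kappa}\,dv\le C\tau^{-\theta}\int_t^1\ph^\theta .
$$
Taking $\tau=T\ph(u)$, we obtain
\begin{equation}\label{above}
(S\ph)^*(Cu)\le T\ph(u).
\end{equation}

For the opposite estimate, suppose that $\tau=T_2\ph(u)$ exceeds $T_1\ph(u)$. For $v\in(t,1)$ with $\ph(v)>0$, let $j(v)$ be the least integer $j$ with $2^{j(\kappa-l)}\ph(v)\ge\tau$. Since $\tau>u^{(l-\kappa)/n}\ph(v)$, we have $2^{j(v)}>u^{-1/n}$. Thus $j(v)>0$ and $vN_{j(v)}>1$. The pairs $(j(v),m)$ with $m\le vN_{j(v)}$ satisfy $S\ph\ge\tau/2$, and their mass is at least $\frac12v2^{-j(v)\kappa}$. So generation $j$ contributes at least $\frac122^{-j\kappa}|\{v:j(v)=j\}|$ to the mass of $\{S\ph\ge\tau/2\}$. The sum over $j$ is at least $C^{-1}\int_t^1(\ph/\tau)^\theta=u/C$. Together with the estimate for $m=1$, this gives, for all $u$,
\begin{equation}\label{below}
T\ph(u)\le C(S\ph)^*(u/C).
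\end{equation}
The lemma follows from \eqref{above} and \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domains}]
After a homothety the closure of $\Omega$ lies inside the unit cube. The measures are then balanced with $N_j=\lceil2^{jd}\rceil$. If $l\ge\kappa$, the function $T1$ is bounded. If $l<\kappa$, then $T1(u)\asymp u^{l/\kappa-1}$. So by Lemma \ref{explicit}, condition (iii) of Theorem \ref{main} is \eqref{range}.

If \eqref{range} fails, restrict to $\Omega$ a function in $W^lE$ which is not virtually continuous. If it holds, multiply $f\in W^lE(\Omega)$ by a function in $C_c^\infty(\Omega)$ equal to $1$ on an $\eps$-box, and apply Theorem \ref{main}. This proves (a).

A product of bounded Lipschitz domains is Lipschitz. Stein's extension operator \cite[Chapter VI]{St} is bounded on $W_1^l$ and on $W_\infty^l$. By \cite{DS}, the $K$-functional of this couple is comparable to $\int_0^u(Df)^*$, both on $\Omega$ and on $\R^n$. Hence the operator is bounded from $W^lE(\Omega)$ to $W^lE$, and (b) follows from Theorem \ref{main} and Lemma \ref{explicit}.
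\end{proof}

For $k=1$ the space $VC^F$ is simply $F(\mu)$. Theorem \ref{main} and Lemma \ref{explicit} then give a trace theorem.

\begin{corollary}\label{trace}
Let $0<d<n$, and let $\mu$ be a compactly supported probability measure on $\R^n$. Suppose that, for $r\le1$, $\mu(B(x,r))\le Cr^d$ and the support of $\mu$ can be covered by $Cr^{-d}$ balls of radius $r$. Then all functions in $W^lE$ have restrictions to $\mu$ if and only if \eqref{range} holds. In that case the smallest symmetric target of the restriction operator is given by \eqref{target}.
\end{corollary}

This applies to a ball in a $d$-dimensional subspace, and to any compact Ahlfors regular set. Steps 1 and 2 above did not use (B1). Hence \eqref{target} is a target for every measure with $\mu(B(x,r))\le Cr^d$, and it is the smallest one common to all of them. Particular measures may admit smaller targets \cite{CPS}, so the covering condition cannot simply be omitted.

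We give two examples, writing $\ph=\ph^*$ and $t=u^{d/n}$ as before.

Let $E=L^p$ satisfy \eqref{range}, let $pl<n$, and put $q=dp/(n-pl)$. Then $u^{1/p'}T_1\ph(u)=t^{-1/q}\Phi(t)$, so $\|T_1\ph\|_{L^{p'}}\asymp\|\ph\|_{L^{q',p'}}$. If $l<\kappa$, then $\omega=1/q'-1/\theta$ is positive. With $\ph$ extended by zero,
$$
u^{1/p'}T_2\ph(u)=t^\omega\Big(\int_t^1\ph^\theta\Big)^{1/\theta}\le\sum_{s\ge0}2^{-s\omega}(2^st)^{1/q'}\ph(2^st).
$$
By Minkowski's inequality, $\|T_2\ph\|_{L^{p'}}\le C\|\ph\|_{L^{q',p'}}$. Hence $F=L^{q,p}$.

Near the endpoint the term $T_2$ is the main one. Let $l<\kappa$ and $\rho\ge0$, and let $\|g\|_E=\int_0^1g^*w$ with $w(u)=u^{l/\kappa-1}\log^\rho(2/u)$. Then $\|h\|_{E'}\asymp\sup h^*/w$, and \eqref{above} and \eqref{below} give
$$
\|\ph\|_{F'}\asymp\sup\frac{T\ph}w\asymp\sup_{0<t<1}\ \log^{-\rho}(2/t)\Big(\int_t^1\ph^\theta\Big)^{1/\theta}.
$$
The term $T_1$ is absorbed here by means of $\ph(t)^\theta\le\frac2t\int_{t/2}^1\ph^\theta$. For $\rho=0$ we get $F=L^{\kappa/l}$, in agreement with \cite{CP1,KK}. For $\rho>0$ the optimal target is a small Lebesgue space \cite{FK}.

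\subsection{Singular measures}

The proof in \cite{VZP1} bounds $|f(x,y)|$ by a function of $x$ alone. For singular measures both majorants may be needed.

Split $\mathbb N$ into two sets $J_1,J_2$ of lower density zero. Let $\mu_i$ be the distribution of a number whose binary digits are independent fair bits on $J_i$ and zeros elsewhere. These measures are balanced, with $N_j=\max_i2^{|J_i\cap[1,j]|}\ge2^{j/2}$. By Corollary \ref{wiener} and Theorem \ref{main}, $W_p^1(\R^2)$ embeds into $VC^1$ for $p>3/2$. On the other hand, along a subsequence of $j$ the set $X_1\times\{0\}$ is covered by $2^{o(j)}$ squares of $\D_j$. Apply Lemma \ref{majorant} with $c=2^j$ on these squares. For $p<2$ it shows that the Sobolev norm does not control $\int\max_{y\in X_2}|f|\,d\mu_1$. The same is true with the variables exchanged.

In view of Corollary \ref{wiener}, one might hope for a test valid for all measures and depending only on the masses of balls. The natural candidate has $\min_i\mu_i(B(x_i,2^{-j}))$ in place of $1/N_j$. The last theorem rules this out.

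\begin{theorem}\label{example}
There are atomless probability measures $\mu_1,\mu_2$ on the line, and a homeomorphism $H$ of their supports taking $\mu_1$ to $\mu_2$, with the following properties.
\begin{itemize}
\item[\textup{(a)}] $\mu_2(B(Hx,r))\asymp\mu_1(B(x,r))$ uniformly in $x\in X_1$ and $r>0$.
\item[\textup{(b)}] For the pair $(\mu_1,\mu_2)$, the space $W_2^1(\R^2)$ embeds into $VC^1$.
\item[\textup{(c)}] For each of the pairs $(\mu_1,\mu_1)$ and $(\mu_2,\mu_2)$, some function in $W_2^1(\R^2)$ is not virtually continuous.
\end{itemize}
\end{theorem}

Both measures will have unusually heavy balls at randomly chosen scales. The first measure chooses these scales long in advance, and the second chooses each one just before it occurs.

\begin{proof}
Both measures are distributions of numbers $\sum_{t\ge1}x_t4^{-t}$ with digits $x_t\in\{0,1\}$. The sequence of digits consists of blocks $s=1,2,\dots$. In block $s$ put $M=2^s$. The block begins with $M^2$ words $\alpha_1,\dots,\alpha_{M^2}$ of length $s$, and continues with $M^2$ steps. Step $m$ consists of four parts, in this order:
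\begin{itemize}
\item a word $\beta_m$ of length $s$;
\item a slot of length $2s$;
\item a \emph{pause} of $\Lambda$ zeros;
\item a second slot of length $2s$.
\end{itemize}
A word $\gamma_m$ of length $2s$ is put into the second slot if the step is \emph{delayed}, and into the first slot otherwise. The other slot is filled with zeros. The length of the pause is $\Lambda=1/(Mw)$, where $w=2^{-R}$ and $R$ is the total length of all the words $\alpha,\beta,\gamma$ up to and including $\beta_m$, earlier blocks being counted. Thus $w$ and the integer $\Lambda$ depend only on $s$ and $m$.

All the words are independent and uniformly distributed. For $\mu_1$, step $m$ is delayed when $\alpha_m$ is the zero word. For $\mu_2$, it is delayed when $\beta_m$ is the zero word.

(a) Let $H$ exchange $\alpha_m$ and $\beta_m$ for all $m$ in all blocks. It takes $\mu_1$ to $\mu_2$ and preserves the set of delayed steps. So the cylinders defined by the first $t$ digits of $x$ and of $Hx$ have equal masses. One more digit changes this mass by a factor of at most $2$. Points which first differ in digit $t$ are at a distance between $\frac234^{-t}$ and $\frac434^{-t}$. This gives (a).

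(b) Here $n=2$ and $l=1$, so $\|b_\lambda\|^2_{L^2(\D)}=\sum_Q\lambda(Q)^2$. Every submultistochastic measure is dominated by a multistochastic one. By Theorem \ref{general}(a) and Lemma \ref{limit}, it suffices to bound this sum uniformly over the measures $\lambda$ with projections $\mu_1,\mu_2$.

Let $(x,y)$ be a $\lambda$-random point, and let $Q_t$ be the dyadic square of side $4^{-t}$ containing it. Generations $2t$ and $2t+1$ partition the support in the same way, so the sum equals $2\sum_{t\ge0}\E\lambda(Q_t)$.

Among the first $t'$ positions outside the pauses, at least $t'/3$ carry random digits. So the positions outside the pauses contribute at most $\sum_{t'\ge0}2^{-t'/3}$ to $\sum_t\E\lambda(Q_t)$.

Now let $t$ lie in the pause of step $m$ of block $s$. Unless this step is delayed for both $x$ and $y$, we have $\lambda(Q_t)\le wM^{-2}$. This case contributes at most $M^{-3}$ per step, hence at most $M^{-1}$ per block.

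It remains to treat the event $\alpha_m(x)=\beta_m(y)=0$. Let $\mathcal G_m$ be the sigma-algebra generated by the digits of $y$ up to the end of $\beta_m$, and let $\mathcal G_0$ be trivial. The atoms of $\mathcal G_m$ have measure $w$. Write $\alpha=(\alpha_1(x),\dots,\alpha_{M^2}(x))$, and consider the martingales $\pi_m(a)=\lambda(\alpha=a\mid\mathcal G_m)$. The square $Q_t$ determines both $\alpha$ and an atom of $\mathcal G_m$, so $\lambda(Q_t)\le w\pi_m(\alpha)$. The contribution of the block is therefore at most
$$
\frac1M\sum_{m=1}^{M^2}\ \sum_{a:\,a_m=0}\E\big[\pi_m(a)^2\,\chi_{\{\beta_m(y)=0\}}\big].
$$
Use $\pi_m^2\le2\pi_{m-1}+2(\pi_m-\pi_{m-1})^2$. Since $\beta_m(y)$ is independent of $\mathcal G_{m-1}$,
$$
\sum_{a:\,a_m=0}\E\big[\pi_{m-1}(a)\,\chi_{\{\beta_m(y)=0\}}\big]=\frac1M\,\lambda\{\alpha_m(x)=0\}=\frac1{M^2}.
$$
Martingale differences are orthogonal, so
$$
\sum_m\sum_a\E\big(\pi_m(a)-\pi_{m-1}(a)\big)^2\le\sum_a\E\,\pi_{M^2}(a)^2\le1 .
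$$
Hence this contribution is at most $4/M$. Altogether the pauses of block $s$ contribute at most $5\cdot2^{-s}$, which proves (b).

(c) Let $\lambda$ be the image of $\mu_i$ on the diagonal. Let $t$ lie in the pause of step $m$ of block $s$. There are exactly $\Lambda$ dyadic intervals $I$ of length $4^{-t}$ and positive measure on which this step is delayed. For all such $m$, $t$ and $I$ put $c_s(I\times I)=4^tw$, and put $c_s=0$ on all other squares. Then
$$
\|c_s\|^2_{L^2(\D)}=\sum_{m=1}^{M^2}\Lambda^2w^2=1 .
$$
The value $Pc_s(x,x)$ is $1/M$ times the number of delayed steps of block $s$. With respect to $\lambda$, these variables are independent, with mean $1$ and variance at most $2^{-s}$.

The functions $c_s$ have disjoint supports in $\D$. So $c=\frac2J\sum_{s\le J}c_s$ has $L^2(\D)$-norm $2/\sqrt J$, while $\lambda\{Pc\ge1\}\to1$ as $J\to\infty$ by Chebyshev's inequality. Lemma \ref{obstruction} completes the proof.
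\end{proof}

\end{document}
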